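\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\f{\frac}
\def\la{\langle}
\def\ra{\rangle}
\def\sph{\mathbb{S}^{d-1}}
\def\BB{\mathbb{B}}
\def\RR{\mathbb{R}}
\def\UU{\mathbb{U}}
\def\VV{\mathbb{V}}
\def\ZZ{\mathbb{Z}}
\def\CJ{\mathcal{J}}
\def\CK{\mathcal{K}}
\def\CL{\mathcal{L}}
\def\proj{\operatorname{proj}}

\begin{document}

\title{The critical index for Ces\`aro summability on a paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orthogonal polynomials, Ces\`aro means, critical index, paraboloid}
\subjclass[2020]{42C05, 42C10, 33C50}

\begin{abstract}
We determine the critical index of the Ces\`aro $(C,\delta)$ means on the surface of the paraboloid $\|x\|^2=t\le 1$, $x\in\RR^d$, with the weight $t^\beta(1-t)^\gamma$. Whenever the weight is integrable, the means converge in $L^1$, or uniformly for all continuous functions, if and only if $\delta>\f d2+\max\{\beta,\gamma,-\f12\}$. The critical index on the solid paraboloid is also found for all parameters. Its planar case disproves a conjecture of zu Castell, Filbir and Xu. In addition, a closed formula for the partial sum kernels enlarges the known range in which the means are positive.
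\end{abstract}

\maketitle

\section{Introduction}

The Ces\`aro $(C,\delta)$ means of a series of spherical harmonics on $\sph$ converge uniformly for every continuous function exactly when $\delta>\f{d-2}{2}$. Such a threshold is called the critical index. It is also known for classical weights on the ball and the simplex \cite{DaiX,X99}. On these domains one starts from an addition formula, which writes the reproducing kernel as an integral of a single Gegenbauer polynomial.

Less is known on the paraboloid
$$
\VV^{d+1}=\{(x,t):\|x\|^2\le t\le 1,\ x\in\RR^d\}
$$
and on its surface $\VV_0^{d+1}$, where $\|x\|^2=t$. The weights on the surface and on the solid are, respectively,
$$
\varpi_{\beta,\gamma}(t)=t^\beta(1-t)^\gamma
\quad\hbox{and}\quad
W_{\beta,\gamma,\mu}(x,t)=t^\beta(1-t)^\gamma(t-\|x\|^2)^{\mu-\f12}.
$$
The planar case came first. On the parabolic biangle $\UU=\VV^2$ with $U_{a,b}=W_{0,a,b}$, zu Castell, Filbir and Xu \cite{CFX} proved convergence for $\delta>a+b+\f32$ when $a\ge b\ge0$, and they conjectured that convergence fails for $\delta\le a+b+\f32$. (Their parameters are $\alpha=a+\f12$ and $\beta=b$.) The restriction $a\ge b\ge 0$ comes from the product formula of Koornwinder and Schwartz \cite{KS}. Xu \cite[Theorems 3.10 and 4.10]{X21} transferred the planar result to higher dimensions. He obtained convergence on the surface if
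$$
\delta>\beta+\gamma+\tfrac{d+2}2,\qquad \beta\ge-\tfrac12,\quad \gamma\ge\beta+\tfrac{d-1}2,
$$
and on the solid if
$$
\delta>\beta+\gamma+\mu+\tfrac{d+2}2,\qquad \beta,\mu\ge0,\quad \gamma\ge\beta+\mu+\tfrac{d-1}2.
$$
We know of no later improvement; see \cite{X26} for a recent account of analysis on these domains.

In this paper we find the critical index for every integrable weight of the two families. With $\mu_+=\max\{\mu,0\}$, it is
$$
\f d2+\max\Big\{\beta,\gamma,-\f12\Big\}\ \hbox{ on }\VV_0^{d+1},
\qquad
\f d2+\max\Big\{\beta+\mu,\ \mu_+,\ \mu_++\gamma+\f12\Big\}\ \hbox{ on }\VV^{d+1},
$$
and convergence fails at the index itself (Theorems \ref{thm:surface} and \ref{thm:solid}). In the ranges treated in \cite{X21}, these numbers are smaller than the earlier bounds by $\beta+1$ and $\beta+\f12$, respectively. On the biangle with $a\ge b\ge0$ the index is $a+b+1$, so the conjecture of \cite{CFX} is false. We also improve the positivity statements of \cite{X21} in Theorem \ref{thm:positive}, though we do not claim that the order given there is optimal.

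The convergence proof uses neither the product formula nor a closed formula for the kernel. Its model is Sogge's argument on compact manifolds \cite{So}, which combines an $L^2$ bound for spectral projections with the finite speed of waves; see also \cite{DOS}. That argument does not apply as it stands, because the degree on the paraboloid is not a function of a second order differential operator. We regard the degree as a function of two commuting operators, one radial and one angular, and we treat the angular frequency as a continuous variable, an idea familiar from the wave equation on cones \cite{CT}. The radial kernel is then band limited in this variable, which gives the angular localization that we need.

The paper is organized as follows. Section 2 describes the orthogonal structure in a form that covers the surface and the solid together. Section 3 contains the $L^2$ estimates, and Section 4 converts them into $L^1$ bounds for multipliers. The critical index is determined in Section 5, and positivity is discussed in Section 6.

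We write $A\lesssim B$ if $A\le cB$, where $c$ depends only on $d$, the parameters of the weight, $\delta$, and fixed auxiliary choices. The notation $A\approx B$ means $A\lesssim B\lesssim A$.

\section{Orthogonal structure on the paraboloid}

\subsection{The cross section}
Write a point of the paraboloid as $(\sqrt t\,\xi,t)$ with $\xi\in\Sigma$. For the surface, $d\ge2$, $\Sigma=\sph$, and $\sigma_\Sigma$ is the normalized surface measure. For the solid, $d\ge1$, $\Sigma=\BB^d$, and $\sigma_\Sigma$ is the probability measure proportional to $\rho_\xi^{2\mu-1}\d\xi$, where $\rho_\xi=\sqrt{1-\|\xi\|^2}$ and $\mu>-\f12$. We use the following parameters:
$$
\begin{array}{c|cccc}
 & a & b & \lambda & \ell\\ \hline
\VV_0^{d+1} & \gamma & \beta+\f{d-1}2 & \f{d-2}2 & \f{d-2}2\\[3pt]
\VV^{d+1} & \gamma & \beta+\mu+\f{d-1}2 & \mu+\f{d-1}2 & \mu_++\f{d-1}2
\end{array}
$$
As in \cite{X21}, the surface carries the measure $t^{\f{d-1}2}\d t\,\d\sigma_\Sigma$. In both cases the weighted measure is then a multiple of
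\begin{equation}\label{eq:measure}
t^b(1-t)^a\,\d t\,\d\sigma_\Sigma(\xi).
\end{equation}
We assume only that it is finite, that is, $a,b>-1$. Note that $\lambda>-\f12$ and $\ell\ge0$. The two indices in the introduction are both equal to
$$
\delta_*:=\max\big\{b+\tfrac12,\ \ell+\tfrac12,\ \ell+a+1\big\}.
$$

Let $Z_k(\xi,\eta)$ be the reproducing kernel of the orthogonal polynomials of degree $k$ in $L^2(\Sigma,\sigma_\Sigma)$. Put $Z_k^\lambda=\f{k+\lambda}\lambda C_k^\lambda$, where $C_k^\lambda$ is the Gegenbauer polynomial, and let $\Pi_\alpha$ be the probability measure on $[-1,1]$ proportional to $(1-u^2)^{\alpha-\f12}\d u$. The cases $\lambda=0$ and $\alpha=-\f12$ are understood as limits. The addition formulas on the sphere and, for $\mu\ge0$, on the ball are \cite{DX,X99}
\begin{equation}\label{eq:addition}
Z_k(\xi,\eta)=Z_k^\lambda(\la\xi,\eta\ra),\qquad
Z_k(\xi,\eta)=\int Z_k^\lambda(\la\xi,\eta\ra+v\rho_\xi\rho_\eta)\,\d\Pi_{\mu-\f12}(v).
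\end{equation}
We give $\sph$ its geodesic distance, and $\BB^d$ the distance obtained from the lift $\xi\mapsto(\xi,\rho_\xi)\in\mathbb S^d$. For $0<\omega\le1$, the measure $V(\xi,\omega)$ of the ball of radius $4\omega$ about $\xi$ satisfies
\begin{equation}\label{eq:volume}
V(\xi,\omega)\lesssim\omega^{d-1}\ \hbox{ on }\sph,\qquad
V(\xi,\omega)\lesssim\omega^d(\rho_\xi+\omega)^{2\mu}\ \hbox{ on }\BB^d.
\end{equation}

\subsection{Orthogonal polynomials and Ces\`aro means}
For $t\in[0,1]$ we always write
$$
r=\sqrt t,\qquad \rho=\sqrt{1-t},\qquad \vartheta_t=\arcsin\sqrt t.
$$
For $\nu>-1$, let $\psi_j^\nu(t)$ be the positive multiple of $t^{\nu/2}P_j^{(a,\nu)}(2t-1)$ that has norm one in $\mathcal H=L^2([0,1],(1-t)^a\d t)$. These functions form an orthonormal basis of $\mathcal H$. With $\Lambda=2j+\nu+a+1$, we have
\begin{equation}\label{eq:psi}
\begin{split}
\psi_j^\nu(t)&=\psi_j^\nu(1)\,t^{\nu/2}\,{}_2F_1(-j,j+\nu+a+1;a+1;1-t),\\
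\psi_j^\nu(1)^2&=\Lambda\,\f{\Gamma(j+a+1)\Gamma(j+\nu+a+1)}{\Gamma(a+1)^2\,j!\,\Gamma(j+\nu+1)}.
\end{split}
\end{equation}
The Jacobi differential equation says that $\CL_\nu\psi_j^\nu=\Lambda^2\psi_j^\nu$, where
\begin{equation}\label{eq:L}
\CL_\nu f=-4(1-t)^{-a}\big(t(1-t)^{a+1}f'\big)'+\f{\nu^2}{t}f+(a+1)^2f.
\end{equation}
We regard $\CL_\nu$ as the self-adjoint operator on $\mathcal H$ with this eigenbasis.

The products of $t^{-b/2}\psi_j^{k+b}(t)$ with the orthonormal polynomials of degree $k$ on $\Sigma$ form an orthonormal basis of polynomials on the paraboloid, and such a product has degree $j+k$ \cite[Propositions 3.1 and 4.1]{X21}. Hence, with respect to \eqref{eq:measure}, the projection $\proj_n$ onto the orthogonal polynomials of degree $n$ has the kernel
\begin{equation}\label{eq:Pn}
P_n\big((\xi,t),(\eta,s)\big)=(ts)^{-b/2}\sum_{j+k=n}\psi_j^{k+b}(t)\,\psi_j^{k+b}(s)\,Z_k(\xi,\eta).
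\end{equation}
For $\delta>-1$, the Ces\`aro means are
$$
S_n^\delta=\f1{A_n^\delta}\sum_{i=0}^nA_{n-i}^\delta\proj_i,\qquad A_n^\delta=\binom{n+\delta}{n},
$$
and $K_n^\delta$ denotes their kernel. An operator $T$ with a continuous symmetric kernel $K$ has the same norm on $L^1$, on $L^\infty$ and on the continuous functions. This norm is $\|T\|=\sup_{(\xi,t)}\|K((\xi,t),\cdot)\|_1$.

\subsection{Finite speed of propagation}\label{sec:speed}
The polynomials on $\Sigma$ are eigenfunctions, with eigenvalues $k(k+2\lambda)$, of the second order operator $L$ whose quadratic form is $\int|\nabla f|^2\d\sigma_\Sigma$. Here $\nabla$ is the gradient of the metric above. Likewise, $t^{-\nu/2}\CL_\nu t^{\nu/2}=L+(\nu+a+1)^2$, where now $L$ is the Jacobi operator, with the form $\int|\partial_\vartheta f|^2t^\nu(1-t)^a\d t$.

For each of these operators and each real $\kappa$, the operator $\cos(\tau\sqrt{L+\kappa^2})$ enlarges supports by a distance of at most $|\tau|$. This is standard; see \cite{KPX,Si}. Indeed, let $u=\cos(\tau\sqrt{L+\kappa^2})f$ with $f$ smooth, and let $\Phi$ be the distance to the support of $f$. For every $A>0$ the energy $\int e^{2A(\Phi-\tau)}(u_\tau^2+|\nabla u|^2+\kappa^2u^2)$ is nonincreasing in $\tau\ge0$, and one lets $A\to\infty$.

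\section{Estimates of Jacobi polynomials and reproducing kernels}

For fixed $\nu>-1$, the classical bound \cite[(7.32.5)]{Sz} gives
\begin{equation}\label{eq:Szego}
\psi_j^\nu(t)^2\le c_\nu\,r^{2\nu}\Big(r+\f1{j+1}\Big)^{-2\nu-1}\Big(\rho+\f1{j+1}\Big)^{-2a-1}.
\end{equation}
We need a bound that is uniform in $\nu$. Estimates of this shape are known for restricted parameters \cite{CCM,Kr}, and they have been used for multiplier theorems on Grushin spheres (see \cite{CCM}). To cover all $a>-1$, we give a proof by the Liouville--Green method.

\begin{lem}\label{lem:WKB}
There are $\nu_0\ge2$ and $0<\varepsilon<1$, depending only on $a$, such that for $\nu\ge\nu_0$, $j\ge0$ and $\Omega=\sqrt{(j+1)\Lambda}$,
\begin{align}
\psi_j^\nu(t)^2&\lesssim\Lambda\Omega^{2a}&&\hbox{if }\rho\le\varepsilon/\Omega,\label{eq:W1}\\
\psi_j^\nu(t)^2&\lesssim\rho^{-2a-1}\Lambda\,\big(1+|\Lambda^2r^2-\nu^2|\big)^{-1/2}&&\hbox{if }\rho\ge\varepsilon/\Omega,\label{eq:W2}\\
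\psi_j^\nu(t)^2&\le\Lambda\,\big(e(\Lambda+1)r/\nu\big)^{2\nu}&&\hbox{for all }t.\label{eq:W3}
\end{align}
\end{lem}

\begin{proof}
For $\nu\ge\max\{a,0\}$ we have $|P_j^{(a,\nu)}|\le\binom{j+\nu}j$ on $[-1,1]$ by \cite[(7.32.2)]{Sz}. Thus
$$
\psi_j^\nu(t)^2\le\Lambda\f{\Gamma(j+\nu+a+1)\Gamma(j+\nu+1)}{\Gamma(j+a+1)\,j!\,\Gamma(\nu+1)^2}\,r^{2\nu}\le\Lambda\f{((\Lambda+1)r)^{2\nu}}{\Gamma(\nu+1)^2},
$$
which gives \eqref{eq:W3}. In \eqref{eq:psi} we have $\psi_j^\nu(1)^2\approx\Lambda\Omega^{2a}$, and the $i$th term of the series is at most $(\Omega\rho)^{2i}/(i!(a+1)_i)$ in modulus. Since also $\nu\le\Omega^2$,
\begin{equation}\label{eq:rim}
(\psi_j^\nu)^2+\Omega^{-2}(\partial_\rho\psi_j^\nu)^2\lesssim\Lambda\Omega^{2a},\qquad\rho\le1/\Omega.
\end{equation}
This proves \eqref{eq:W1}.

For \eqref{eq:W2}, put $r=\operatorname{sech}z$, $\rho=\tanh z$ and $w(z)=\rho^{a+\f12}\psi_j^\nu(t)$. Then \eqref{eq:L} becomes
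$$
w''=(Q-q)w,\qquad q=A^2r^2-\nu^2,\qquad Q=(a^2-\tfrac14)\f{r^2}{\rho^2},\qquad A^2=\Lambda^2-\tfrac14.
$$
The function $q$ is decreasing, $q'=-2A^2r^2\rho$, and $q(0)\approx\Omega^2$ if $\nu_0$ is large. Where $q>0$, the function $g=q^{-1/2}=\cosh z\,(A^2-\nu^2\cosh^2z)^{-1/2}$ is convex, and $g'$ increases from $0$ to $\infty$. Define $z_2$ by $g'(z_2)=1$, and let the subscript $2$ denote values at $z_2$. Then
$$
q_2^{3/2}=A^2r_2^2\rho_2=(q_2+\nu^2)\rho_2.
$$
As $\nu\ge2$, this forces $q_2\le\nu^2$, and hence $q_2\le(2\nu^2)^{2/3}$.

With $X=A\rho_2^2$ we have $A\lesssim q(0)=q_2+A^2\rho_2^2\le A(X^{1/3}+X)$, so $X\gtrsim1$. This has three consequences. First, $q_2\gtrsim1$, since $q_2^{3/2}\ge AX/4$ if $r_2\ge\f12$, and $q_2^{3/2}\ge\nu^2/2$ otherwise. Second, $r_2^2\rho_2^{-2}=r_2^{2/3}X^{-4/3}q_2$, so there is a constant $K\ge1$ such that $|Q|\le Kq_2/2$ on $[z_2,\infty)$. Third, $\rho_2\gtrsim1/\Omega$. We can therefore fix $\varepsilon$ so small that the point $z_1$ at which $\rho=\varepsilon/\Omega$ satisfies $z_1\le z_2$ and $q(z_1)\approx\Omega^2$. We also enlarge $\nu_0$ so that $Kq_2\le\nu^2/2$, and we define $z_3$ by $q(z_3)=-Kq_2$.

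On $[z_1,z_2]$ let $E=gw'^2+w^2/g-g'ww'$. Since $0\le g'\le1$ there, $E$ lies between $\f12$ and $\f32$ times $gw'^2+w^2/g$. By \eqref{eq:rim}, $E(z_1)\lesssim\Lambda$. Differentiation gives
$$
E'=(2gQ-g'')ww'-g'Qw^2,\qquad\hbox{so that}\qquad|E'|\le(4g|Q|+g'')E.
$$
Now $\int_{z_1}^{z_2}g''\d z\le1$. Moreover, since $\d\rho=r^2\d z$,
$$
\int_{z_1}^{z_2}g|Q|\,\d z=|a^2-\tfrac14|\int_{\varepsilon/\Omega}^{\rho_2}\f{\d\rho}{\rho^2\sqrt{q(0)-A^2\rho^2}}\le\f{|a^2-\f14|\,\Omega}{\varepsilon\sqrt{q(0)}}\lesssim1.
$$
Hence $E\lesssim\Lambda$, and $\sqrt q\,w^2\lesssim\Lambda$, on $[z_1,z_2]$.

On $[z_2,z_3]$ we have $-q'=2(q+\nu^2)\rho\ge\nu^2\rho_2\ge\f12q_2^{3/2}$, so $z_3-z_2\lesssim q_2^{-1/2}$. Also $|Q-q|\lesssim q_2$ on this interval. Gronwall's inequality gives $q_2^{-1/2}w'^2+q_2^{1/2}w^2\lesssim\Lambda$ there. In particular, $|ww'|(z_3)\lesssim\Lambda$.

On $[z_3,\infty)$ we have $Q-q\ge|q|/2$, the function $|q|$ increases, and $w,w'\to0$ at infinity. Therefore
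$$
\sqrt{|q(z)|/2}\,w(z)^2\le\int_z^\infty\big(w'^2+(Q-q)w^2\big)=-ww'(z)\le|ww'|(z_3)\lesssim\Lambda.
$$
Together, the three cases give $(|q|+q_2)^{1/2}w^2\lesssim\Lambda$ for $z\ge z_1$, which implies \eqref{eq:W2}.
\end{proof}

\begin{lem}\label{lem:line}
Let $a,b>-1$, $M\ge0$, $\iota\in\{1,2\}$ and $N=n+1$. Then
$$
\sum_{\iota j+k=n}t^{-b}\psi_j^{k+b}(t)^2\Big(1+\f k{1+Nr}\Big)^M\lesssim\Xi_b(N):=N\Big(r+\f1N\Big)^{-2b}\Big(\rho+\f1N\Big)^{-2a-1}.
$$
\end{lem}

\begin{proof}
Put $\nu=k+b$. The boundedly many terms with $\nu<\nu_0$ are covered by \eqref{eq:Szego}. In the other terms $\Lambda\approx N$. If $Nr\le1$, then \eqref{eq:W3} bounds their sum by a multiple of $N^{1+2b}\sum_k(1+k)^M(c/\nu)^{2\nu}\lesssim\Xi_b(N)$.

Let $Nr\ge1$. Terms with $\nu\ge2e(\Lambda+1)r$ occur only if $r\le\f12$, and by \eqref{eq:W3} they contribute $\lesssim Nr^{-2b}\lesssim\Xi_b(N)$. In the remaining terms $k\lesssim Nr$, so the factor with exponent $M$ is bounded.

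Those with $\rho\le\varepsilon/\Omega$ have $j+1\lesssim\min\{N,1/(N\rho^2)\}$. By \eqref{eq:W1}, they contribute
$$
\lesssim r^{-2b}N^{1+a}\sum_j(j+1)^a\lesssim r^{-2b}\min\{N,1/\rho\}^{2a+2}\lesssim\Xi_b(N).
$$
Those with $\rho\ge\varepsilon/\Omega$ occur only if $\rho\gtrsim1/N$. For them $\Lambda r+\nu\approx Nr$, while $\Lambda r-\nu$ drops by at least $1$ from one term to the next. By \eqref{eq:W2}, they contribute
$$
\lesssim r^{-2b}\rho^{-2a-1}N\Big(1+\sum_{1\le i\le cNr}(Nr\,i)^{-1/2}\Big)\lesssim\Xi_b(N).\qedhere
$$
\end{proof}

\begin{cor}\label{cor:diag}
Let $0<\omega\le1$ and $N=k+1$. Then $Z_k(\xi,\xi)\lesssim N^{2\ell}$ and
$$
V(\xi,\omega)Z_k(\xi,\xi)\lesssim
\begin{cases}\omega(\omega N)^{2\ell},&\omega N\ge1,\\ \omega(\omega N)^{2\min\{\lambda,0\}},&\omega N\le1.\end{cases}
$$
\end{cor}

\begin{proof}
On the sphere, $Z_k(\xi,\xi)\lesssim N^{d-2}$. On the ball,
$$
Z_k(\xi,\xi)\lesssim N^{d-1}(\rho_\xi+1/N)^{-2\mu}.
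$$
For $d=1$ this is \cite[(7.32.5)]{Sz}. For $d\ge2$, use the basis formed from Jacobi polynomials in $\|\xi\|^2$ and spherical harmonics \cite[Proposition 5.2.1]{DX}. The bound is then Lemma \ref{lem:line} with $\iota=2$, $M=d-2$, $t=\|\xi\|^2$, and $(a,b)$ replaced by $(\mu-\f12,\f{d-2}2)$. Now apply \eqref{eq:volume}, and note that $(\rho_\xi+\omega)/(\rho_\xi+1/N)$ lies between $1$ and $\omega N$.
\end{proof}

\section{Multipliers on the paraboloid}

By the spectrum of a function we mean the support of its Fourier transform. Fix an even Schwartz function $\chi$ on $\RR$ such that $\widehat\chi=1$ on $[-1,1]$ and $\widehat\chi=0$ outside $[-2,2]$. If $0<\omega\le1$ and $F$ is a bounded function with spectrum in $[-\omega,\omega]$, then the Poisson summation formula gives
\begin{equation}\label{eq:sampling}
F(k)=\omega\sum_{i\in\ZZ}F(i)\,\chi(\omega(k-i)),\qquad k\in\ZZ.
\end{equation}

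\subsection{Multipliers on the cross section}
For a rapidly decreasing sequence $F$, let
$$
\|F\|_\Sigma=\sup_{\xi\in\Sigma}\Big\|\sum_{k\ge0}F(k)Z_k(\xi,\cdot)\Big\|_{L^1(\Sigma)}.
$$
The Cauchy--Schwarz inequality and Corollary \ref{cor:diag} show that
\begin{equation}\label{eq:trivial}
\|F\|_\Sigma^2\lesssim\sum_{k\ge0}|F(k)|^2(1+k)^{2\ell}.
\end{equation}
This can be improved for band limited sequences.

\begin{lem}\label{lem:angular}
Let $M\ge0$ and $0<\omega\le1$. If $F$ is a rapidly decreasing sequence on $\ZZ$ that satisfies \eqref{eq:sampling}, then
$$
\|F\|_\Sigma^2\lesssim\omega\sum_{k\ge0}|F(k)|^2(1+\omega k)^{2\ell}+\omega\sum_{k<0}|F(k)|^2(1+\omega|k|)^{-2M}.
$$
\end{lem}

\begin{proof}
First let $H$ be an even Schwartz function and $0<\omega'\le1$. If $\omega'<1$, assume that $H$ has spectrum in $[-4\omega',4\omega']$. Since $k(k+2\lambda)+\lambda^2=(k+\lambda)^2$, Section \ref{sec:speed} shows that $\sum_kH(k+\lambda)Z_k(\xi,\cdot)$ is supported in the ball of radius $4\omega'$ about $\xi$. (For $\omega'=1$ this ball is all of $\Sigma$.) By the Cauchy--Schwarz inequality, Corollary \ref{cor:diag} and $2\lambda>-1$,
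\begin{equation}\label{eq:even}
\|H(\cdot+\lambda)\|_\Sigma^2\lesssim\max_{0\le k\le1/\omega'}|H(k+\lambda)|^2+\omega'\sum_{k\ge0}|H(k+\lambda)|^2(1+\omega'k)^{2\ell}.
\end{equation}

Let $B^2$ be the right-hand side in the lemma. Extend $F$ to $\RR$ by the right-hand side of \eqref{eq:sampling}, and set $G(v)=F(v-\lambda)$. Then $G$ has spectrum in $[-2\omega,2\omega]$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:G}
|G(v)|+\omega^{-1}|G'(v)|\lesssim B(1+\omega|v|)^M.
\end{equation}
Put $H(v)=G(|v|)$ and $D=H-G$. The function $D$ vanishes for $v\ge0$, and $|D(v)|\lesssim B\omega|v|(1+\omega|v|)^M$. With $\chi_l(v)=2^{l+1}\omega\chi(2^{l+1}\omega v)$, $l\ge0$, it follows that $\chi_l*G=G$ and
$$
|\chi_l*D(v)|\lesssim2^{-l}B(1+2^l\omega v)^{-\ell-1},\qquad v\ge0.
$$
We have $H=\sum_{l\ge0}H_l$, where
$$
H_0=\chi_0*H=G+\chi_0*D,\qquad H_l=(\chi_l-\chi_{l-1})*H=(\chi_l-\chi_{l-1})*D.
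$$
Each $H_l$ is even, and \eqref{eq:even} applies to it with $\omega'=\min\{2^l\omega,1\}$. It yields $\|H_l(\cdot+\lambda)\|_\Sigma\lesssim2^{-l}B$; for $l=0$ we also use \eqref{eq:G} and the definition of $B$. Finally, $H(k+\lambda)=F(k)$ for $k\ge1$. The two values at $k=0$ are both $O(B)$, and $Z_0=1$. Summing over $l$ completes the proof.
\end{proof}

\subsection{The Jacobi parameter as a continuous variable}
Let $m(u,v)$ be a Schwartz function on $\RR^2$ that is even in $u$. Put $\nu_k=k+b$ for $k\ge0$ and $\nu_k=|k+b|$ for $k<0$. For $t,s\in(0,1]$ and $k\in\ZZ$, define
$$
F_{t,s}(k)=\sum_{j\ge0}m(2j+\nu_k+a+1,\,k+b)\,\psi_j^{\nu_k}(t)\,\psi_j^{\nu_k}(s).
$$
This is the kernel of $m(\sqrt{\CL_{\nu_k}},k+b)$. By Lemma \ref{lem:line}, it is continuous in $(t,s)$ and rapidly decreasing in $k$, locally uniformly on $(0,1]^2$. Let $T_m$ be the operator on the paraboloid with kernel
$$
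(ts)^{-b/2}\sum_{k\ge0}F_{t,s}(k)Z_k(\xi,\eta).
$$
It multiplies the basis elements with indices $(j,k)$ by $m(2j+k+a+b+1,k+b)$.

\begin{lem}\label{lem:band}
Suppose that $m$ has spectrum in $[-\theta,\theta]^2$. Then $F_{t,s}=0$ when $|\vartheta_t-\vartheta_s|>\theta$. If $\theta\le r/4$, then $F_{t,s}$ satisfies \eqref{eq:sampling} with $\omega=3\theta/r$.
\end{lem}

\begin{proof}
Since $m$ is even in $u$,
\begin{equation}\label{eq:wave}
m(\sqrt{\CL_\nu},v)=\f1{4\pi^2}\iint\widehat m(\tau,\tau')\,e^{i\tau'v}\cos(\tau\sqrt{\CL_\nu})\,\d\tau\,\d\tau'.
\end{equation}
The first assertion now follows from Section \ref{sec:speed}.

Let $\theta\le r/4$, and let $f\in\mathcal H$ be supported where $|\vartheta_s-\vartheta_t|\le\theta$. For $|\tau|\le\theta$ and $\nu>-1$, the function $y_\nu(\tau)=\cos(\tau\sqrt{\CL_\nu})f$ is supported where $\vartheta_s\ge\vartheta_t/2$, and hence in $J=[r^2/4,1]$. Let $W(s)=1/s$ on $J$ and $W=0$ elsewhere. Let $\phi$ be a smooth function that equals $1$ near $J$ and vanishes near $0$. Then $\phi\psi_i^0$ is $s^{\nu/2}$ times a smooth function on $[0,1]$, so it lies in the domain of $\CL_\nu$. By \eqref{eq:L}, $\CL_\nu(\phi\psi_i^0)=(\CL_0+\nu^2W)\psi_i^0$ on $J$. Testing $y_\nu$ against these functions gives
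$$
y_\nu(\tau)=\cos(\tau\sqrt{\CL_0})f-\nu^2\int_0^\tau\f{\sin((\tau-\tau')\sqrt{\CL_0})}{\sqrt{\CL_0}}\,Wy_\nu(\tau')\,\d\tau'.
$$
Iteration of this Volterra equation expresses $y_\nu(\tau)$ as a power series in $\nu^2$. Its $i$th term has norm at most $(2|\nu\tau|/r)^{2i}\|f\|/(2i)!$. So $y_\nu(\tau)$ extends to an even entire function of $\nu$ of exponential type at most $2\theta/r$. By evenness, its norm is at most $\|f\|$ for all real $\nu$.

Insert this extension into \eqref{eq:wave} with $v=\nu$, and pair the result with $g\in\mathcal H$. We obtain an entire function of type at most $\theta+2\theta/r\le\omega$ that is bounded on $\RR$. By the Paley--Wiener theorem its spectrum lies in $[-\omega,\omega]$. Its value at $\nu=k+b$ is $\la m(\sqrt{\CL_{\nu_k}},k+b)f,g\ra$, so these values satisfy \eqref{eq:sampling}. It remains to let $f$ and $g$ concentrate at $t$ and $s$.
\end{proof}

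\subsection{Multipliers concentrated near one degree}
Fix an even integer $M_0>\delta_*+1$.

\begin{prop}\label{prop:multiplier}
Let $1\le R\le n$, and let $m\in C_c^\infty(\RR^2)$ be even in $u$. Suppose that $|\partial^\alpha m|\lesssim R^{-|\alpha|}$ for $|\alpha|\le M_0$, and that $\big||u|+v-2n\big|\lesssim R$ on the support of $m$. Then $\|T_m\|\lesssim(n/R)^{\delta_*}$.
\end{prop}

\begin{proof}
A dyadic decomposition of $\widehat m$ gives $m=\sum_{l\ge0}m_l$, where $m_l$ is even in $u$, has spectrum in $[-\theta,\theta]^2$ with $\theta=2^l/R$, and satisfies, for any fixed $M$,
\begin{equation}\label{eq:ml}
|m_l(u,v)|\lesssim2^{-lM_0}\Big(1+R^{-1}\big||u|+v-2n\big|\Big)^{-M}.
\end{equation}
Fix $l$ and a point $(\xi,t)$ with $t>0$. Let $F_{t,s}$ be the sequence associated with $m_l$, and let $I$ be the $L^1$ norm of the kernel of $T_{m_l}$ with its first variable at $(\xi,t)$. Put $\theta_1=\min\{\theta,1\}$. Let $\omega=3\theta/r$ if $\theta\le r/4$, and $\omega=1$ otherwise. In both cases $\omega\approx\theta_1/(r+\theta_1)$.

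By Lemma \ref{lem:band} and the Cauchy--Schwarz inequality in $s$,
\begin{equation}\label{eq:CS}
I^2\lesssim\theta_1(r+\theta_1)^{2b+1}(\rho+\theta_1)^{2a+1}\cdot t^{-b}\int_0^1\|F_{t,s}\|_\Sigma^2(1-s)^a\,\d s.
\end{equation}
The first factor bounds the measure of $\{s:|\vartheta_s-\vartheta_t|\le\theta\}$ with respect to $s^b(1-s)^a\d s$. We estimate $\|F_{t,s}\|_\Sigma$ by Lemma \ref{lem:angular} if $\theta\le r/4$, and by \eqref{eq:trivial} otherwise. We then integrate using
$$
\int_0^1|F_{t,s}(k)|^2(1-s)^a\d s=\sum_j|m_l(2j+\nu_k+a+1,k+b)|^2\,\psi_j^{\nu_k}(t)^2.
$$

To sum the resulting series we use, for large $M$,
\begin{equation}\label{eq:sumN}
\sum_{N\ge1}\Big(1+\f{|N-n|}R\Big)^{-2M}\Big(1+\f Nn\Big)^{2\ell}\,\Xi_b(N)\lesssim R\,\Xi_b(n).
\end{equation}
Indeed, $\Xi_b(N)/\Xi_b(n)\lesssim(N/n)^c$ for $N\ge n$. For $N\le n$ this ratio is $\lesssim(N/n)^{1-\max\{0,-2b,-2a-1\}}$, because one of $r$ and $\rho$ is at least $\f12$. The last exponent is greater than $-1$, and \eqref{eq:sumN} follows.

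Consider first the terms with $k\ge0$, grouped by $N=j+k+1$. For them $|u|+v=2N+O(1)$ in \eqref{eq:ml}, and
$$
1+\omega k\le\big(1+\omega(1+nr)\big)\Big(1+\f Nn\Big)\Big(1+\f k{1+Nr}\Big).
$$
By Lemma \ref{lem:line} and \eqref{eq:sumN}, their contribution to the second factor in \eqref{eq:CS} is at most a multiple of
\begin{equation}\label{eq:second}
4^{-lM_0}\,\omega R\,\Xi_b(n)\big(1+\omega(1+nr)\big)^{2\ell}.
\end{equation}

Terms with $k<0$ appear only if $\theta\le r/4$, and then $r\ge1/n$ and $\omega\ge1/R$. Write $\nu_k=k'+b'$, where $k'\ge0$ is an integer and $b'$ is the fractional part of $b$ or of $-b$. With $N=j+k'+1$ we have $|u|+v=2N+O(|k|)$, so \eqref{eq:ml} gives
$$
(1+\omega|k|)^{-M}|m_l(u,v)|\lesssim2^{-lM_0}(1+|N-n|/R)^{-M}.
$$
Apply Lemma \ref{lem:line} with $b'$ in place of $b$, note that $t^{b'}\Xi_{b'}(N)\le\Xi_0(N)$, and use \eqref{eq:sumN} with $b=0$. These terms contribute $\lesssim4^{-lM_0}\omega R\,r^{-2b}\Xi_0(n)$, which is again bounded by \eqref{eq:second}.

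Now set
$$
X=\f{r+\theta_1}{r+1/n},\qquad Y=\f{\rho+\theta_1}{\rho+1/n}.
$$
Then $1\le X,Y\le n\theta_1$, $\min\{X,Y\}\le3$, and $\omega(1+nr)\approx n\theta_1/X$. From \eqref{eq:CS} and \eqref{eq:second},
$$
I^2\lesssim4^{-lM_0}\,\theta_1R\,(n\theta_1)^{2\ell+1}X^{2b-2\ell}Y^{2a+1}\lesssim4^{-lM_0}\,\theta R\,(n\theta)^{2\delta_*},
$$
since $2\delta_*=2\ell+1+\max\{0,2b-2\ell,2a+1\}$. Hence $\|T_{m_l}\|\lesssim2^{-l(M_0-\delta_*-1/2)}(n/R)^{\delta_*}$, and we can sum over $l$.
\end{proof}

\begin{cor}\label{cor:degree}
Let $1\le R\le n$. Let $h\in C^\infty(\RR)$ be constant on $(-\infty,n/8]$, and suppose that $h(y)=0$ whenever $y\ge0$ and $|y-n|>4R$. If $|h^{(i)}|\lesssim R^{-i}$ for $0\le i\le M_0$, then
$$
\Big\|\sum_{i\ge0}h(i)\proj_i\Big\|\lesssim(n/R)^{\delta_*}.
$$
\end{cor}

\begin{proof}
We may assume that $n$ is large. Take an even $\phi_1\in C_c^\infty(-\f1{10},\f1{10})$ equal to $1$ near $0$, and $\phi_2\in C_c^\infty(\RR)$ equal to $1$ on $[-1,6]$. Define
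$$
m(u,v)=\Big[h(0)\phi_1\Big(\f un\Big)+\Big(1-\phi_1\Big(\f un\Big)\Big)h\Big(\f{|u|+v-a-2b-1}2\Big)\Big]\phi_2\Big(\f vn\Big).
$$
Then $m(2j+k+a+b+1,k+b)=h(j+k)$ for all $j,k\ge0$. If $h(0)\ne0$, then $n\le4R$. So Proposition \ref{prop:multiplier} applies whether or not $h(0)$ vanishes.
\end{proof}

\section{Summability of Fourier orthogonal series}

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
For $\delta\ge0$ and $n\ge2$,
$$
\|S_n^\delta\|\lesssim\begin{cases}1,&\delta>\delta_*,\\ \log n,&\delta=\delta_*,\\ n^{\delta_*-\delta},&\delta<\delta_*.\end{cases}
$$
Moreover, the $S_n^\delta$ are uniformly bounded on $L^p$, $1\le p\le\infty$, if $\delta>2\delta_*|\f1p-\f12|$.
\end{prop}

\begin{proof}
Use the Gamma function to extend $c_n(i)=A_{n-i}^\delta/A_n^\delta$ to real arguments $y\le n+\f12$. Then $c_n(0)=1$ and $|c_n^{(i)}(y)|\lesssim n^{-\delta}(n+1-y)^{\delta-i}$. Let $\zeta$ be smooth, equal to $1$ on $(-\infty,\f12]$ and equal to $0$ on $[\f34,\infty)$. Put $\zeta_l(y)=\zeta(2^{-l}y)-\zeta(2^{1-l}y)$. At the nonnegative integers $y$, the multiplier of $S_n^\delta$ equals
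$$
\zeta\Big(\f yn\Big)+\sum_{l\ge1}(c_n(y)-1)\,\zeta\Big(\f yn\Big)\zeta_l(y)+\sum_{l\ge1}c_n(y)\Big(1-\zeta\Big(\f yn\Big)\Big)\zeta_l(n+1-y).
$$
Only terms with $2^l\lesssim n$ are nonzero.

Corollary \ref{cor:degree} applies to the first function with $R=n$. It applies to $n2^{-l}$ times the $l$th term of the first sum, with both $n$ and $R$ replaced by $2^l$. It applies to $(n2^{-l})^\delta$ times the $l$th term of the second sum, with $R=\min\{2^l,n\}$. Therefore
$$
\|S_n^\delta\|\lesssim1+\sum_{2^l\lesssim n}\f{2^l}n+\sum_{2^l\lesssim n}\Big(\f{2^l}n\Big)^{\delta-\delta_*},
$$
which proves the first assertion. The operator in Corollary \ref{cor:degree} has norm $\lesssim1$ on $L^2$. By the Riesz--Thorin theorem, the same estimate holds on $L^p$ with $\delta_*$ replaced by $2\delta_*|\f1p-\f12|$.
\end{proof}

\subsection{Lower bound}
We pass to a Hankel multiplier by a scaling limit, as Igari \cite{Ig} did for Jacobi series. Let $\CJ_\alpha(y)=\Gamma(\alpha+1)(2/y)^\alpha J_\alpha(y)$. For $v\in\RR_+^2$, put $\sigma(v)=\f12(v_2+\|v\|)$.

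\begin{lem}\label{lem:Hankel}
Let $\alpha_1,\alpha_2\ge-\f12$, $\delta=\alpha_1+\alpha_2+\f32$ and $\d\mathfrak h(v)=v_1^{2\alpha_1+1}v_2^{2\alpha_2+1}\d v$. Then
$$
\CK(z)=\int_{\RR_+^2}(1-\sigma(v))_+^\delta\,\CJ_{\alpha_1}(v_1z_1)\,\CJ_{\alpha_2}(v_2z_2)\,\d\mathfrak h(v)
$$
does not belong to $L^1(\RR_+^2,\mathfrak h)$.
\end{lem}

\begin{proof}
We use the coordinates $v=(2\sigma u,\sigma(1-u^2))$, $\sigma>0$, $0<u<1$, in which $\sigma(v)=\sigma$. Fix $\phi\in C_c^\infty(0,1)$ with integral $1$, and let
$$
\Phi(z)=\int\phi(u)\,\CJ_{\alpha_1}(2uz_1)\,\CJ_{\alpha_2}((1-u^2)z_2)\,\d u.
$$
We claim that every partial derivative of $\Phi$, including $\Phi$ itself, is $O((1+\|z\|)^{-\delta})$. On $[0,\infty)$, each derivative of $\CJ_\alpha$ has the form $\operatorname{Re}(e^{iy}p(y))$ with $|p^{(l)}(y)|\lesssim(1+y)^{-\alpha-\f12-l}$. So we must estimate integrals with phases $\pm2uz_1\pm(1-u^2)z_2$. Their amplitudes, and all $u$-derivatives of these, are $O((1+z_1)^{-\alpha_1-\f12}(1+z_2)^{-\alpha_2-\f12})$. If $z_1/z_2$ is very large or very small, the phases are nonstationary and the integrals decay rapidly. Otherwise $z_1\approx z_2$, the second derivative of the phase is $\pm2z_2$, and van der Corput's lemma gains a factor $\|z\|^{-1/2}$. This proves the claim.

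Fix an integer $M>\delta$. Choose $h\in C_c^\infty(-1,1)$ orthogonal to the polynomials of degree less than $M$ and such that $\int y_+^\delta h(y)\d y=1$. This is possible because $y_+^\delta$ is not a polynomial on $(-1,1)$. For $L\ge2$, define $g_L\in C_c^\infty((0,\infty)^2)$ by
$$
g_L\,\d\mathfrak h=L^{\delta+1}h(L(1-\sigma))\,\phi(u)\,\d\sigma\,\d u.
$$
Then $\int(1-\sigma)_+^\delta g_L\,\d\mathfrak h=1$. The Hankel transform of $g_L$ is
$$
\widetilde g_L(z)=L^\delta\int h(y)\,\Phi\big((1-y/L)z\big)\,\d y.
$$
By the claim and Taylor's formula,
$$
|\widetilde g_L(z)|\lesssim\min\big\{(L/\|z\|)^\delta,\ (\|z\|/L)^{M-\delta}\big\}.
$$
Thus $\widetilde g_L\to0$ pointwise and boundedly as $L\to\infty$. By the Plancherel identity, $\int\CK\,\widetilde g_L\,\d\mathfrak h$ is a nonzero constant independent of $L$. If $\CK$ were integrable, this would contradict the dominated convergence theorem.
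\end{proof}

\begin{prop}\label{prop:lower}
If $-1<\delta\le\delta_*$, then $\sup_n\|S_n^\delta\|=\infty$.
\end{prop}

\begin{proof}
Means of higher order are convex combinations of means of lower order, so we may take $\delta=\delta_*$. On functions of $t$ alone, $S_n^\delta$ is the Ces\`aro mean of the Jacobi series for $t^b(1-t)^a$. For $\delta=b+\f12$, these means fail to converge at $t=0$ for some continuous function \cite[Theorem 9.1.3]{Sz}. It remains to treat $\delta=\ell+1+\max\{a,-\f12\}$. Suppose that the norms are bounded.

We first choose a point $\xi_0\in\Sigma$ and a variable $\varphi=\varphi(\eta)$. On the sphere, and on the ball with $\mu\ge0$, take $\|\xi_0\|=1$ and $\cos\varphi=\la\xi_0,\eta\ra$. Then $Z_k(\xi_0,\eta)=Z_k^\ell(\cos\varphi)$ by \eqref{eq:addition}. On the ball with $\mu<0$, take $\xi_0=0$ and $\sin\varphi=\|\eta\|$. Then $Z_k(0,\eta)$ vanishes for odd $k$, and for even $k$ it is a multiple of $P_{k/2}^{(\ell-\f12,\mu-\f12)}(\cos2\varphi)$.

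In each case, the distribution of $\varphi$ under $\sigma_\Sigma$ has a density asymptotic to $c\varphi^{2\ell}$ at $0$. Take $\varphi=z_2/n$. By the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}, the numbers $n^{-2\ell}Z_k(\xi_0,\eta)$ are bounded for $k\le n$, and
$$
n^{-2\ell}Z_k(\xi_0,\eta)\to c\,v_2^{2\ell}\,\CJ_{\ell-\f12}(v_2z_2)\qquad\hbox{as }k/n\to v_2>0,
$$
where $k$ runs over even integers if $\mu<0$. Here and below $c$ denotes a positive constant.

Next take $t=1-(z_0/n)^2$ and $s=1-(z_1/n)^2$. Let $k/n\to v_2$ and $(j+k)/n\to\sigma>v_2$, and put $v_1=2\sqrt{\sigma(\sigma-v_2)}$, so that $\sigma=\sigma(v)$. By \eqref{eq:psi},
$$
n^{-2a-1}(ts)^{-b/2}\psi_j^{k+b}(t)\psi_j^{k+b}(s)\to c\,(2\sigma-v_2)\,v_1^{2a}\,\CJ_a(v_1z_0)\,\CJ_a(v_1z_1).
$$
For $j+k\le n$ and fixed $z_0,z_1$, the left-hand side is $O(((j+1)/n)^a)$. Since $a>-1$, dominated convergence applies to the Riemann sum for $K_n^\delta$ given by \eqref{eq:Pn}. As $v_1\d v_1=2(2\sigma-v_2)\d\sigma$ for fixed $v_2$, we find that $n^{-2a-2\ell-3}K_n^\delta((\xi_0,t),(\eta,s))$ converges to a positive multiple of
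$$
\CK(z_0;z)=\int_{\RR_+^2}(1-\sigma(v))_+^\delta\,\CJ_a(v_1z_0)\CJ_a(v_1z_1)\CJ_{\ell-\f12}(v_2z_2)\,v_1^{2a+1}v_2^{2\ell}\,\d v.
$$
The measure \eqref{eq:measure} scales by the same power of $n$. Hence Fatou's lemma gives
\begin{equation}\label{eq:Fatou}
\sup_{z_0\ge0}\int_{\RR_+^2}|\CK(z_0;z)|\,z_1^{2a+1}z_2^{2\ell}\,\d z<\infty.
\end{equation}

If $a\ge-\f12$, the choice $z_0=0$ contradicts Lemma \ref{lem:Hankel} with $\alpha_1=a$ and $\alpha_2=\ell-\f12$. If $a<-\f12$, put $z_1=z_0+y$ with $y>0$, and let $z_0\to\infty$. Then
$$
(v_1z_0)^{2a+1}\CJ_a(v_1z_0)\CJ_a(v_1z_1)=c\big[\cos(v_1y)+\cos(2v_1z_0+v_1y-\pi(a+\tfrac12))\big]+o(1),
$$
and the left-hand side is $O(1+v_1^{2a+1})$ for $z_0\ge1$. By the Riemann--Lebesgue lemma, $z_0^{2a+1}\CK(z_0;z)$ tends to a positive multiple of $\CK(y,z_2)$, the function of Lemma \ref{lem:Hankel} with $\alpha_1=-\f12$ and $\alpha_2=\ell-\f12$. By \eqref{eq:Fatou} and Fatou's lemma this function is integrable, which is again a contradiction.
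\end{proof}

\subsection{The critical index}
Polynomials are dense, and $S_n^\delta P\to P$ for every polynomial $P$. Propositions \ref{prop:upper} and \ref{prop:lower}, together with the uniform boundedness principle, therefore prove our two main theorems.

\begin{thm}\label{thm:surface}
Let $d\ge2$, $\beta>-\f{d+1}2$, $\gamma>-1$ and $\delta>-1$. The following are equivalent:
\begin{enumerate}
\item $S_n^\delta f\to f$ uniformly for every $f\in C(\VV_0^{d+1})$;
\item $S_n^\delta f\to f$ in norm for every $f\in L^1(\VV_0^{d+1};\varpi_{\beta,\gamma})$;
\item $\delta>\delta_*=\f d2+\max\{\beta,\gamma,-\f12\}$.
\end{enumerate}
For $1<p<\infty$, the means converge in $L^p(\VV_0^{d+1};\varpi_{\beta,\gamma})$ if $\delta>2\delta_*|\f1p-\f12|$.
\end{thm}

\begin{thm}\label{thm:solid}
Let $d\ge1$, $\mu>-\f12$, $\beta+\mu>-\f{d+1}2$, $\gamma>-1$ and $\delta>-1$. The following are equivalent:
\begin{enumerate}
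\item $S_n^\delta f\to f$ uniformly for every $f\in C(\VV^{d+1})$;
\item $S_n^\delta f\to f$ in norm for every $f\in L^1(\VV^{d+1};W_{\beta,\gamma,\mu})$;
\item $\delta>\delta_*=\f d2+\max\{\beta+\mu,\ \mu_+,\ \mu_++\gamma+\f12\}$.
\end{enumerate}
For $1<p<\infty$, the means converge in $L^p(\VV^{d+1};W_{\beta,\gamma,\mu})$ if $\delta>2\delta_*|\f1p-\f12|$.
\end{thm}

The case $d=1$, $\beta=0$ settles the question raised in \cite{CFX}.

\begin{cor}
Let $a>-1$ and $b>-\f12$. The $(C,\delta)$ means for $U_{a,b}$ on the parabolic biangle converge in $L^1(\UU;U_{a,b})$, or in $C(\UU)$, if and only if
$$
\delta>\max\{b,0\}+\max\{a+1,\tfrac12\}.
$$
\end{cor}

\begin{rem}
The condition for a single $p\in(1,\infty)$ comes from interpolation, and we do not claim that it is sharp. Nor have we proved lower bounds that match the growth rates in Proposition \ref{prop:upper} for $\delta\le\delta_*$.
\end{rem}

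\section{A closed formula and positivity}

In this section kernels are taken with respect to the probability measure proportional to \eqref{eq:measure}. Let $K_n=\sum_{i\le n}P_i$. On the biangle, a closed formula for $K_n$ with one argument at the corner $(1,1)$ was found in \cite{CFX}, and \cite{X21} extends it to one argument on the hyperplane $t=1$. The next formula holds at all points.

\begin{prop}\label{prop:closed}
Let $a\ge-\f12$ and $b\ge\lambda$, and let $\mu\ge0$ in the solid case. Put $\kappa=a+b+\lambda+2$. For each pair of points there is a probability measure $\mathfrak m$ on $[-1,1]$, independent of $n$, such that
$$
K_n\big((\xi,t),(\eta,s)\big)=\int Z_{2n}^\kappa(y)\,\d\mathfrak m(y).
$$
\end{prop}

\begin{proof}
Let $0<w<1$ and $E(y)=1-2wy+w^2$. Then $\sum_nZ_n^\alpha(y)w^n=(1-w^2)E(y)^{-\alpha-1}$. Let $p_j^\nu$ be the orthonormal polynomials for the probability measure proportional to $t^\nu(1-t)^a\d t$, and put $\zeta=\sqrt{ts}\,u+\sqrt{(1-t)(1-s)}\,v$. The Dijksma--Koornwinder formula \cite{DK} states that, for $\nu,a\ge-\f12$,
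$$
p_j^\nu(t)p_j^\nu(s)=\iint Z_{2j}^{\nu+a+1}(\zeta)\,\d\Pi_\nu(u)\,\d\Pi_a(v).
$$
The corresponding integrals of odd degree vanish. Let $R_k^b=Z_k^b/Z_k^b(1)$. Rodrigues' formula gives
$$
\int fR_k^b\,\d\Pi_b=\f1{2^k(b+1)_k}\int f^{(k)}\,\d\Pi_{b+k}.
$$
Combining these facts, we obtain
$$
\f{(a+b+2)_k}{(b+1)_k}(w\sqrt{ts})^k\sum_jw^{2j}p_j^{k+b}(t)p_j^{k+b}(s)=\iint\f{(1-w^2)R_k^b(u)}{E(\zeta)^{a+b+2}}\,\d\Pi_b(u)\,\d\Pi_a(v).
$$
Multiply by $w^kZ_k(\xi,\eta)$ and sum over $k$. By \eqref{eq:Pn},
\begin{equation}\label{eq:gen}
\sum_nw^{2n}P_n=\iint\f{1-w^2}{E(\zeta)^{a+b+2}}\sum_kw^kR_k^b(u)Z_k(\xi,\eta)\,\d\Pi_b(u)\,\d\Pi_a(v).
\end{equation}

Consider the class of sequences $k\mapsto\int R_k^\lambda\,\d\mathfrak n$, where $\mathfrak n$ is a probability measure on $[-1,1]$. It is closed under averages and, by Gegenbauer's product formula, under products. It contains $Z_k(\xi,\eta)/Z_k^\lambda(1)$ by \eqref{eq:addition}. It contains $\varrho^k$ for $0\le\varrho\le1$, because the Poisson kernel is positive. It also contains $R_k^b(u)$. Indeed, for $b>\lambda$, the Feldheim--Vilenkin formula \cite[Lecture 3]{As} expresses $R_k^b(u)$ as an average of sequences $\varrho^kR_k^\lambda(y)$ with $0\le\varrho\le1$ and $|y|\le1$.

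Consequently, the inner sum in \eqref{eq:gen} is an average of the functions $(1-w^2)E(y)^{-\lambda-1}$, with respect to a measure that does not depend on $w$. Since $E$ is affine, the beta integral gives
$$
\f1{E(\zeta)^{a+b+2}E(y)^{\lambda+1}}=\f1{B(a+b+2,\lambda+1)}\int_0^1\f{\tau^{a+b+1}(1-\tau)^\lambda}{E(\tau\zeta+(1-\tau)y)^{\kappa+1}}\,\d\tau.
$$
Dividing \eqref{eq:gen} by $1-w^2$, we find a probability measure $\mathfrak m$ such that
$$
\sum_nw^{2n}K_n=\int(1-w^2)E(y)^{-\kappa-1}\,\d\mathfrak m(y).
$$
The proposition follows by comparing coefficients.
\end{proof}

\begin{thm}\label{thm:positive}
Let $\gamma\ge-\f12$. The operators $S_n^\delta$ are positive
\begin{enumerate}
\item on $\VV_0^{d+1}$, if $\beta\ge-\f12$ and $\delta\ge\beta+\gamma+d+\f52$;
\item on $\VV^{d+1}$, if $\beta,\mu\ge0$ and $\delta\ge\beta+\gamma+2\mu+d+3$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases the hypotheses of Proposition \ref{prop:closed} hold, and $\delta\ge\kappa+2$. Gasper \cite{Ga} proved that, for $\alpha\ge\alpha'\ge-\f12$, the $(C,\alpha+\alpha'+2)$ kernels of the Jacobi series with parameters $(\alpha,\alpha')$ are nonnegative when one argument is $1$. The function $Z_{2n}^\kappa(y)$ is the $n$th reproducing kernel for the parameters $(\kappa-\f12,-\f12)$ at the points $1$ and $2y^2-1$. Since $\delta-1\ge\kappa+1$,
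$$
A_n^\delta K_n^\delta=\sum_{i=0}^nA_{n-i}^{\delta-1}K_i=\int\sum_{i=0}^nA_{n-i}^{\delta-1}Z_{2i}^\kappa(y)\,\d\mathfrak m(y)\ge0.\qedhere
$$
\end{proof}

\begin{rem}
The orders in \cite{X21} are larger by $\beta+\f12$ on the surface and by $\beta$ on the solid, and they require $\gamma\ge b$ instead of $\gamma\ge-\f12$. On the biangle with $a\ge b\ge0$, Theorem \ref{thm:positive} and \cite{X21} both give the order $a+2b+4$. The arXiv version of \cite{CFX} states the smaller order $a+2b+2$, but that statement cannot hold in general. For $b=0$ and $x_1=-1/(a+3)$, a direct computation gives
$$
K_1^\delta\big((1,1),(x_1,x_1^2)\big)=1-\f1{1+\delta}\Big(a+3+\f{a+2}{a+3}\Big),
$$
which is negative for $\delta=a+2$. We do not know the least order that ensures positivity.
\end{rem}

\end{document}
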